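\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of the Homma-Kim conjecture]{A short proof of the Homma-Kim conjecture for nonsingular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Homma and Kim conjectured an upper bound for the number of $\Fq$-points of a nonsingular hypersurface of odd dimension $n\geq 3$ and degree $d\geq 2$. Tironi proved it for $n=3$, and for $n\geq 5$ with $d\leq q$, together with a necessary condition for equality. We obtain both statements, in every degree, from an elementary double count of points and lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^n\subset\PP^{n+1}$ be a hypersurface of degree $d\geq 2$ over the finite field $\Fq$, and let $N_q(X^n)$ be the number of its $\Fq$-points.

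The sharp upper bound for $N_q(X^n)$ among all hypersurfaces is due to Segre \cite{Seg} for curves, and to Serre \cite{Ser} and S{\o}rensen \cite{So} in general. Homma and Kim improved it for hypersurfaces without $\Fq$-linear components \cite{HK3}, and later found the sharp bound for nonsingular hypersurfaces of even dimension \cite{HK4}. For odd $n=2m+1\geq 1$, put
$$\theta_n^{d,q}:=\big((d-1)q^{m+1}+1\big)N_q(\PP^m)\ .$$
The following statement was left open in \cite[\S 7.2]{HK4}.

\medskip

\noindent\textit{Conjecture (H-K)}. If $X^n$ is nonsingular and $n\geq 3$ is odd, then $N_q(X^n)\leq\theta_n^{d,q}$.

\medskip

Nonsingular quadrics and Hermitian hypersurfaces attain this value. Datta \cite{D} proved the conjecture for $n=3$, $d\leq q$ and $(d,q)\neq(4,4)$. Tironi \cite{T} then established the two theorems below, the second under the additional hypothesis $d\leq q$. This note gives a short proof of both which does not need that hypothesis, and so covers the whole conjecture.

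\begin{thm}\label{thm1}
Every nonsingular hypersurface $X^3\subset\PP^4$ of degree $d\geq 2$ over $\Fq$ satisfies
$$N_q(X^3)\leq\theta_3^{d,q}\ .$$
If equality holds, then for some $P\in X^3(\Fq)$ the section $X^3\cap T_PX^3$ is a cone with vertex $P$ over a nonsingular curve $Y\subset\PP^2$ with $N_q(Y)=(d-1)q+1$.
\end{thm}

\begin{thm}\label{thm2}
For odd $n\geq 5$, every nonsingular hypersurface $X^n\subset\PP^{n+1}$ of degree $d\geq 2$ over $\Fq$ satisfies
$$N_q(X^n)\leq\theta_n^{d,q}\ .$$
If equality holds, then for some $P\in X^n(\Fq)$ the section $X^n\cap T_PX^n$ is a cone with vertex $P$ over a nonsingular hypersurface $Y\subset\PP^{n-1}$ with $N_q(Y)=\theta_{n-2}^{d,q}$.
\end{thm}

The proofs in \cite{D} and \cite{T} fix a line in $X^n$ and sort the plane sections through it into several types. We count along lines instead. A tangent line not contained in $X^n$ carries fewer than $d$ points of $X^n$, and this loss is seen from every point of $X^n$ on the line, not only from the point of contact. Averaging over $X^n(\Fq)$ collects these losses (Lemma \ref{lem-count}). The only point bound we quote, apart from the one for conics, is the Segre-Serre-S{\o}rensen inequality. In particular, we need no computer search, which \cite{T} uses for cubic threefolds over $\mathbb{F}_2$. Nor do we need the Sziklai bound for plane curves \cite{HK1,HK2}, on which both earlier proofs rest, so its exceptional case $d=q=4$ requires no separate treatment.

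Some ingredients come from earlier work. We follow \cite{D,T} in distinguishing whether or not a tangent section is a cone. Lemma \ref{lem-cone} is found in \cite[Lemma 4 and Claim 5]{T}, and our Claim 1 is modelled on \cite[Claim 1]{T}, which concerns $d=q=4$; both are proved here. For plane curves, a double count of points and tangent lines appears in \cite[\S 3]{HK1}, and Lemma \ref{lem-curve} is a weak form of Segre's bound $(d-1)q+\lfloor d/2\rfloor$ from \cite{Seg}.

\section{Notation and preliminary results}

Throughout, $n=2m+1\geq 1$ and $X=V(F)\subset\PP^{n+1}$ is a hypersurface of degree $d\geq 2$ over $\Fq$, nonsingular over $\overline{\mathbb{F}}_q$. We write $\langle Z,W\rangle$ for a linear span and $P*Y$ for the cone over $Y$ with vertex $P$. Put
$$p_r:=N_q(\PP^r),\qquad \theta_n:=\theta_n^{d,q},\qquad \tau_n:=(d-2)p_m+1\ .$$
Since $q^{m+1}p_m=p_n-p_m$, we have
\begin{equation}\label{theta}
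\theta_n=(d-1)p_n+1-\tau_n\ .
\end{equation}
Also $\theta_1=(d-1)q+1$, and $\theta_n=(d-1)q^n+q\theta_{n-2}+1$ for $n\geq 3$.

If $n\geq 3$ and $d\geq q+2$, then
$$\theta_n>q^{m+2}p_m+q^{m+1}+p_m=p_{n+1}\geq N_q(X)\ ,$$
and both theorems hold trivially. Hence \emph{we assume $d\leq q+1$ from now on}.

The Segre-Serre-S{\o}rensen inequality \cite{Seg,Ser,So} states that a nonzero form $H$ over $\Fq$ of degree $e\leq q$ on $\PP^r$, $r\geq 2$, satisfies
\begin{equation}\label{serre}
N_q(V(H))\leq eq^{r-1}+p_{r-2}\ .
\end{equation}

\begin{rem}\label{rem-plane}
Being nonsingular, $X$ is absolutely irreducible, so it contains no hyperplane. If $n=3$, it contains no plane either (cf. \cite[Lemma 2.1]{HK4}). Indeed, if $F=x_3G_1+x_4G_2$, then $G_1$ and $G_2$ have a common zero on $V(x_3,x_4)$, and $X$ is singular there.
\end{rem}

Given $P\in X(\Fq)$, choose coordinates over $\Fq$ in which $P=(1:0:\dots:0)$ and $T_PX=V(x_{n+1})$. Then
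\begin{equation}\label{local}
F=x_{n+1}G+x_0^{d-j}F_j+\dots+x_0F_{d-1}+F_d\ ,
\end{equation}
where $F_i\in\Fq[x_1,\dots,x_n]$ is a form of degree $i$, $F_j\neq 0$ and $2\leq j\leq d$. The \emph{tangent lines} at $P$ are the lines $\langle P,A\rangle$ with $A\in V(x_0,x_{n+1})=\PP^{n-1}$. Every line of $X$ through $P$ is among them. If $F_j(A)\neq 0$, then $\langle P,A\rangle$ is not contained in $X$ and meets $X$ at $P$ with multiplicity exactly $j$.

We call $P\in X(\Fq)$ a \emph{cone point} if $j=d$, and a \emph{non-cone point} otherwise. At a cone point, $X\cap T_PX=P*Y_P$ with $Y_P:=V(F_d)\subset\PP^{n-1}$.

\begin{lem}\label{lem-cone}
If $n\geq 3$ and $P$ is a cone point, then $Y_P$ is nonsingular and
$$N_q(X)-\theta_n\leq q\big(N_q(Y_P)-\theta_{n-2}\big)\ .$$
\end{lem}

\begin{proof}
Here $F=x_{n+1}G+F_d$. Suppose that $A$ is a singular point of $Y_P$. Along $\langle P,A\rangle$, the forms $F$ and $\partial F/\partial x_i$ for $i\leq n$ vanish, and $\partial F/\partial x_{n+1}=G$. As $G$ has positive degree, it has a zero on this line over $\overline{\mathbb{F}}_q$. This is a singular point of $X$, a contradiction.

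Each of the $q^n$ non-tangent $\Fq$-lines through $P$ contains at most $d-1$ other points of $X$. Thus $N_q(X)\leq(d-1)q^n+qN_q(Y_P)+1$, which is the stated inequality.
\end{proof}

We now set up the double count. For an $\Fq$-line $l$, let $k(l):=N_q(X\cap l)$. If $l\not\subset X$, let $i(P,l)$ be the intersection multiplicity of $l$ and $X$ at $P$. For $P\in X(\Fq)$, define the \emph{weight} of an $\Fq$-line $l$ through $P$ by
$$w(P,l):=\begin{cases}
d-q-1 & \text{if } l\subset X,\\
d-1 & \text{if } k(l)=1,\\
2\big(i(P,l)-1\big) & \text{otherwise.}
\end{cases}$$
The first value is $\leq 0$ and the other two are $\geq 0$. Let $w(P)$ be the sum of the weights of all $\Fq$-lines through $P$.

\begin{lem}\label{lem-count}
Suppose that $X(\Fq)\neq\emptyset$, and let $\overline{w}$ be the average of $w(P)$ over $X(\Fq)$. Then
$$N_q(X)\leq\theta_n+\tau_n-\overline{w}\ .$$
\end{lem}

\begin{proof}
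Every $\Fq$-line $l$, with $k=k(l)$, satisfies
$$\sum_{P\in (X\cap l)(\Fq)}w(P,l)\leq k(d-k)\ .$$
This is an equality if $l\subset X$ or $k\leq 1$. Otherwise $\sum_P i(P,l)\leq d$, so the left side is at most $2(d-k)\leq k(d-k)$. Summing over all $\Fq$-lines gives
$$\sum_{P\in X(\Fq)}w(P)\leq\sum_l k(l)\big(d-k(l)\big)=\sum_{P\in X(\Fq)}\ \sum_{l\ni P}\big(d-k(l)\big)\ .$$
For each $P$, the $p_n$ lines through $P$ satisfy $\sum_{l\ni P}(k(l)-1)=N_q(X)-1$. So every inner sum on the right equals $(d-1)p_n+1-N_q(X)$, and \eqref{theta} finishes the proof.
\end{proof}

\begin{lem}\label{lem-curve}
If $n=1$, then $N_q(X)\leq\theta_1+\max\{d-3,0\}$.
\end{lem}

\begin{proof}
We may assume $X(\Fq)\neq\emptyset$. The curve contains no line, so no weight is negative, and the tangent line at any $\Fq$-point has weight at least $\min\{2,d-1\}$. Apply Lemma \ref{lem-count} with $\tau_1=d-1$.
\end{proof}

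\begin{lem}\label{lem-noncone}
If $n\geq 3$ and $P$ is a non-cone point, then $d\geq 3$ and
$$w(P)\geq(d-2)p_{n-2}+1+(d-3)q^{n-2}\ .$$
\end{lem}

\begin{proof}
In \eqref{local} we have $2\leq j\leq d-1\leq q$. By \eqref{serre}, at most $jq^{n-2}+p_{n-3}$ of the $p_{n-1}$ tangent $\Fq$-lines $\langle P,A\rangle$ have $F_j(A)=0$, and each of them has weight at least $d-q-1$. Let $S$ be the set of the remaining tangent $\Fq$-lines, so that $|S|\geq(q+1-j)q^{n-2}\geq q^{n-2}$. A line in $S$ has weight $d-1$ or $2(j-1)$, and both are at least $j$. Non-tangent lines have nonnegative weight. Therefore
\begin{align*}
w(P)&\geq j(q+1-j)q^{n-2}-(q+1-d)(jq^{n-2}+p_{n-3})\\
&=j(d-j)q^{n-2}-(q+1-d)p_{n-3}\ .
\end{align*}
If $j\leq d-2$, then $j(d-j)\geq 2(d-2)$. If $j=d-1$, then a line in $S$ meets $X$ in exactly one further point, which must be an $\Fq$-point. Its weight is then $2(d-2)=j+(d-3)$, so we may add $(d-3)q^{n-2}$ to the estimate. In both cases
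$$w(P)\geq 2(d-2)q^{n-2}-(q+1-d)p_{n-3}\ .$$
This is the assertion, because $(q+1-d)p_{n-3}=q^{n-2}-1-(d-2)p_{n-3}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $n=3$; we may suppose that $X(\Fq)\neq\emptyset$. If some cone point $P$ has $N_q(Y_P)\leq\theta_1$, then Lemma \ref{lem-cone} gives both assertions of the theorem. So we assume that
\begin{equation}\label{assume}
N_q(Y_P)>\theta_1\quad\text{for every cone point } P,
\end{equation}
and we show that $N_q(X)<\theta_3$. When $d\leq 3$, Lemma \ref{lem-curve} and \eqref{assume} imply that there is no cone point. This excludes $d=2$, where every $\Fq$-point is a cone point.

Let $\lambda(P)$ be the number of $\Fq$-lines of $X$ through $P$. At a cone point, $\lambda(P)=N_q(Y_P)>\theta_1$. At a non-cone point, \eqref{serre} gives
\begin{equation}\label{lambda}
\lambda(P)\leq N_q(V(F_j))\leq jq+1\leq\theta_1\ ,
\end{equation}
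where $V(F_j)$ is taken in the plane $V(x_0,x_4)$.

\subsection{Cases $d\geq 4$.} We first show that the cone points are a minority.

\medskip

\noindent\textit{Claim $1$}. No line of $X$ contains two cone points.

\begin{proof}
Suppose that $l\subset X$ contains cone points $P\neq Q$, and choose an $\Fq$-plane $\pi$ with $l\subset\pi\subset T_PX\cap T_QX$. If $X\cap\pi$ had a point $R\notin l$, then $X$ would contain $\langle P,R\rangle$, and hence all lines joining $Q$ to points of $\langle P,R\rangle$. These lines fill $\pi$, contrary to Remark \ref{rem-plane}. Thus $X\cap\pi=l$ as sets.

It follows that $\pi$ cuts the plane of $Y_P$ in an $\Fq$-line which meets $Y_P$ only at the $\Fq$-point $A$ lying on $l$. Each of the other $q$ $\Fq$-lines of that plane through $A$ contains at most $d-1$ further points of $Y_P$. So $N_q(Y_P)\leq(d-1)q+1$, which contradicts \eqref{assume}.
\end{proof}

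Let $a$ be the number of cone points, $b$ the number of non-cone points, and $\Lambda$ the number of $\Fq$-lines of $X$. By Claim 1, each of these lines has at most one cone point and at least two non-cone points. Counting incidences, \eqref{assume} gives $a\theta_1\leq\Lambda$ and \eqref{lambda} gives $2\Lambda\leq b\theta_1$. Hence $2a\leq b$, and $a<b$ because $a+b>0$.

At a non-cone point, Lemma \ref{lem-noncone} reads
$$w(P)\geq\tau_3+(d-3)q\ .$$
At a cone point $P$, a tangent line not contained in $X$ meets $X$ only at $P$, and $\lambda(P)\leq\theta_1+d-3$ by Lemma \ref{lem-curve}. Since $(d-1)p_2-q\theta_1=\tau_3$, we get
\begin{align*}
w(P)&\geq(d-1)\big(p_2-\lambda(P)\big)+(d-q-1)\lambda(P)\\
&=(d-1)p_2-q\lambda(P)\ \geq\ \tau_3-(d-3)q\ .
\end{align*}
As $a<b$ and $d>3$, we conclude that $\overline{w}>\tau_3$. By Lemma \ref{lem-count}, $N_q(X)<\theta_3$.

\subsection{Case $d=3$.} There is no cone point, so Lemmas \ref{lem-count} and \ref{lem-noncone} give $N_q(X)\leq\theta_3$. Suppose that equality holds. Then $w(P)=\tau_3=q+2$ for all $P\in X(\Fq)$.

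Let $u(P)$ be the number of non-tangent $\Fq$-lines $l$ through $P$ with $k(l)=1$. Every tangent $\Fq$-line not contained in $X$ has weight $2$, so
$$w(P)=2p_2-q\lambda(P)+2u(P)=\tau_3+q\big(2q+1-\lambda(P)\big)+2u(P)\ .$$
By \eqref{lambda}, this forces $u(P)=0$ and $\lambda(P)=N_q(V(F_2))=2q+1$ for every $P\in X(\Fq)$. In particular, $\langle P,A\rangle\subset X$ for every $\Fq$-point $A$ of the conic $V(F_2)$.

Assume first that $q\geq 3$. Having more than $q+1$ $\Fq$-points, the conic contains an $\Fq$-line $L$. The cubic form $F_3$ vanishes at the $q+1\geq 4$ points of $L(\Fq)$, hence on $L$. So $X$ contains the plane $\langle P,L\rangle$, contrary to Remark \ref{rem-plane}.

Now let $q=2$. A tangent $\mathbb{F}_2$-line $l=\langle P,A\rangle\not\subset X$ has $F_2(A)\neq 0$, and so $k(l)=2$. Since also $u(P)=0$ for all $P$, no $\mathbb{F}_2$-line has $k(l)=1$. Exactly $p_4-\theta_3=31-27=4$ points of $\PP^4(\mathbb{F}_2)$ lie outside $X$; let $R$ be one of them. Each $\mathbb{F}_2$-line through $R$ has two other $\mathbb{F}_2$-points, and these are both on $X$ or both outside $X$. Thus the three remaining points outside $X$ split into pairs, which is absurd. Theorem \ref{thm1} is proved. \qed

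\section{Proof of Theorem \ref{thm2}}

We argue by induction on the odd integer $n$, starting from Theorem \ref{thm1}. Let $n=2m+1\geq 5$; again we may suppose that $X(\Fq)\neq\emptyset$.

If $X$ has a cone point $P$, then $Y_P$ is nonsingular by Lemma \ref{lem-cone}, so $N_q(Y_P)\leq\theta_{n-2}$ by induction. The same lemma gives $N_q(X)\leq\theta_n$, with equality only if $N_q(Y_P)=\theta_{n-2}$.

If $X$ has no cone point, then by Lemma \ref{lem-noncone} we have $d\geq 3$ and, since $n-2>m$,
$$\overline{w}\geq(d-2)p_{n-2}+1>(d-2)p_m+1=\tau_n\ .$$
Hence $N_q(X)<\theta_n$ by Lemma \ref{lem-count}. \qed

\end{document}
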